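\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Contractive projections on $H^p$ spaces $(0<p<1)$]{Short proofs for contractive projections and idempotent coefficient multipliers on $H^p$ spaces $(0<p<1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short and elementary proofs of the theorems of Fu, Guo, and Li on contractive projections of Hardy spaces with $0<p<1$. On the circle, the key fact is that a contractive projection which fixes the constants also fixes every bounded real function in its domain. This yields their classification without its boundedness hypothesis, as they conjectured, and shows that every contractive projection on $H^p(\T)$ other than the identity has rank one. Their description of the contractive idempotent coefficient multipliers on $H^p(\T^d)$, $1\le d\le\infty$, is obtained independently from two test polynomials. We also give brief proofs of their two theorems on conditional expectations, which our other arguments do not use.
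\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on contractive projections}

A \emph{contractive projection} on a quasi-normed space is a nonzero linear map $P$ such that $P^2=P$ and $\|Pf\|\le\|f\|$ for all $f$. Such maps have been classified in several classical spaces. The results closest to this paper concern
\begin{itemize}
\item the spaces $L^p(\mu)$, treated by R. G. Douglas \cite{Do} and T. And\^o \cite{An};
\item the spaces $H^p(\T)$ with $1\le p<\infty$, treated by F. Lancien, B. Randrianantoanina, and E. Ricard \cite{LRR} and by X. Fu, K. Guo, and D. Li \cite{FGL1};
\item coefficient multipliers on $H^p(\T^d)$ with $1\le p\le\infty$, treated by O. F. Brevig, J. Ortega-Cerd\`a, and K. Seip \cite{BOS}.
\end{itemize}
Further history can be found in the survey \cite{Ran}.

Here $H^p(\T^d)$, for $0<p<\infty$ and $1\le d\le\infty$, is the $L^p$-closure of the analytic polynomials with respect to normalized Haar measure. Write $\N_0^{(d)}$ for the set of finitely supported multi-indices with nonnegative entries. Each nonempty set $\Gamma\subseteq\N_0^{(d)}$ determines the idempotent coefficient multiplier
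\[
P_\Gamma\Big(\sum_{\alpha}c_\alpha z^\alpha\Big)=\sum_{\alpha\in\Gamma}c_\alpha z^\alpha
\]
on analytic polynomials. Following \cite{BOS}, we call $\Gamma$ a \emph{contractive projection set} for $H^p(\T^d)$ if $P_\Gamma$ extends to a contraction on that space.

\subsection{The theorems of And\^o and of Fu, Guo, and Li}

For $1\le p<\infty$, $p\ne2$, the contractive projections on $L^p(\mu)$ that fix $\one$ are the conditional expectations \cite{Do,An}. Below $p=1$ only the trivial example survives.

\begin{thmA}[And\^o \cite{An}]
For $0<p<1$, the only contractive projection on $L^p(\mu)$ fixing $\one$ is the identity.
\end{thmA}

Fu, Guo, and Li found the following analogue for the Hardy space.

\begin{thmB}[{\cite[Theorem 1.3]{FGL2}}]
For $0<p<1$, a contractive projection on $H^p(\T)$ that fixes $\one$ and sends every monomial to a bounded function is either the identity or the map $f\mapsto f(0)$.
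\end{thmB}

Their proof first represents $P$ as a conditional expectation. Aleksandrov's theorem \cite{Al} then produces an inner function, the Duren--Romberg--Shields description of $(H^p)^*$ \cite{DRS} shows that it is a finite Blaschke product, and an exact norm computation shows that its degree is one. From Theorem B, their representation theorem, and a coefficient estimate of Brevig and Saksman \cite{BS}, they go on to determine the contractive projection sets for $H^p(\T^d)$. We know of no other proof of either classification. They also conjecture \cite[end of Section 3]{FGL2} that the boundedness hypothesis in Theorem B is superfluous.

\subsection{Main results}

Our purpose is to prove both classifications directly, with none of the ingredients just listed. The first theorem contains Theorem B and confirms the conjecture.

\begin{theorem}\label{thm:proj}
Let $0<p<1$ and let $P$ be a contractive projection on $H^p(\T)$.
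\begin{enumerate}
\item[(i)] If $P\one=\one$, then $P$ is the identity or $Pf=f(0)$ for all $f$.
\item[(ii)] In general, $P$ is the identity or has rank one.
\end{enumerate}
\end{theorem}

\noindent In Section 2 we deduce from Taylor's formula that a contractive projection fixing $\one$ also fixes the bounded real functions in its domain. The space $H^p(\T)$ has no nonconstant functions of this kind. However, if $g\in\Ran P$ vanishes at the origin, then $g^{-1}H^p(\T)$ contains $\re z$ and $\im z$. Hence $zg$ and $g/z$ lie in $\Ran P$, and the theorem follows in a few lines in Section 3.

The second theorem is \cite[Theorem 1.4]{FGL2}. For a set $J$ of coordinate indices, put
\[
\N_J=\{\alpha\in\N_0^{(d)}:\alpha_j=0\text{ whenever }j\in J\}.
\]

\begin{theorem}\label{thm:mult}
For $0<p<1$ and $1\le d\le\infty$, the contractive projection sets for $H^p(\T^d)$ are exactly the sets $\N_J$.
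\end{theorem}

\noindent The proof, in Section 4, tests $P_\Gamma$ on two polynomials and is independent of the rest of the paper.

The two remaining main results of \cite{FGL2} serve there as steps towards Theorem B. We do not need them, but they also have short proofs, which we give in Section 5. The first is \cite[Theorem 1.1]{FGL2}, with boundedness of $f$ and $Pf$ weakened to integrability.

\begin{theorem}\label{thm:ext}
Let $0<p<1$, let $P$ be a contractive projection on a subspace $X$ of $L^p(\mu)$, and suppose that $\one\in\Ran P$. Let $\mathbf\Sigma'$ be the complete $\sigma$-algebra generated by $\Ran P$. Then $Pf=\E(f|\mathbf\Sigma')$ for every $f\in X$ such that $f$ and $Pf$ are integrable. In particular, this holds for all $f\in X\cap L^2(\mu)$.
\end{theorem}

The second is \cite[Theorem 1.2]{FGL2}. For an inner function $\eta$ with $\eta(0)=0$, let $E_\eta$ be the conditional expectation onto the $\sigma$-algebra generated by $\eta$. Denote by $\|E_\eta\|_{L^p}$ and $\|E_\eta\|_{H^p}$ the suprema of $\|E_\eta f\|_p/\|f\|_p$ over nonzero $f$ in $L^1(\T)$ and in $H^1(\T)$, respectively.

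\begin{theorem}\label{thm:norm}
For $0<p<1$ we have $\|E_\eta\|_{H^p}=\|E_\eta\|_{L^p}$. The common value is $\|\eta'\|_\infty^{1/p-1}$ if $\eta$ is a finite Blaschke product, and is infinite otherwise.
\end{theorem}

\medskip
\noindent\textbf{Notations.} The letter $\mu$ denotes a complete probability measure, and $m$ is normalized Haar measure on $\T$ or $\T^d$. Scalars are complex, and subspaces need not be closed. We use the basic facts \cite{Du} that functions in $H^p(\T)$ are identified with analytic functions on $\D$, that $f\mapsto f(0)$ is continuous, that $f/z\in H^p(\T)$ when $f(0)=0$, and that a nonzero $f\in H^p(\T)$ is nonzero almost everywhere.

\section{A lemma on real functions for the case $0<p<1$}

Theorem \ref{thm:proj} rests on the fact that, near $w=0$, the function $|1+w|^p$ is subharmonic but strictly concave along the real axis. The first property makes $P$ contractive in $L^2$, while the second prevents $P$ from decreasing the $L^2$-norm of a real function. The circle average used for the first point goes back to Forelli's work on isometries \cite{Fo}. For other uses of second derivatives in the study of contractive projections, see \cite{LRG}.

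\begin{lemma}\label{lem:real}
Let $0<p<1$, let $P$ be a contractive projection on a subspace $X$ of $L^p(\mu)$, and suppose that $\one\in\Ran P$. Then $P$ restricts to an orthogonal projection on the inner product space $X\cap L^2(\mu)$, and $Pq=q$ for every real-valued $q\in X\cap L^2(\mu)$.
\end{lemma}

\begin{proof}
Put $D(w)=|1+w|^p+|1-w|^p-2$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
D(w)=p\big[(\im w)^2-(1-p)(\re w)^2\big]+O(|w|^3),\qquad w\to0.
\end{equation}
Since also $|D(w)|\le2|w|^p$, we have $|D(w)|\le C|w|^2$ on all of $\C$. Let $f\in X\cap L^2(\mu)$. Contractivity, applied to $\one\pm tf$, gives
\begin{equation}\label{eq:D}
\int D(tPf)\,d\mu\le\int D(tf)\,d\mu,\qquad t\in\C.
\end{equation}

Averaging over the argument of $t$ shows that \eqref{eq:D} remains true with $D$ replaced by $A(w)=\int_\T D(\zeta w)\,dm(\zeta)$. We have $A\ge0$, because $D$ is subharmonic and $D(0)=0$. Moreover, $A(w)=\frac{p^2}{2}|w|^2+O(|w|^3)$ by \eqref{eq:taylor}. Divide the averaged inequality by $t^2$ and let $t\downarrow0$. Fatou's lemma on the left and dominated convergence on the right give $\|Pf\|_2\le\|f\|_2$. Thus $P$ is a contractive projection on the inner product space $X\cap L^2(\mu)$, and so it is orthogonal.

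Now take $f=q$ real. Divide \eqref{eq:D} itself by $t^2$ and let $t\downarrow0$. Since $Pq\in L^2(\mu)$, dominated convergence applies on both sides and yields
\[
\|\im Pq\|_2^2-(1-p)\|\re Pq\|_2^2\le-(1-p)\|q\|_2^2 .
\]
As $p<1$, this forces $\|Pq\|_2\ge\|q\|_2$. Hence
\[
\|q-Pq\|_2^2=\|q\|_2^2-\|Pq\|_2^2\le0 .\qedhere
\]
\end{proof}

Taking $X=L^p(\mu)$, we recover Theorem A.

\section{Contractive projections on $H^p(\T)$, $0<p<1$}

In this section $P$ is a contractive projection on $H^p=H^p(\T)$, and $Y$ is its range, which is closed. We transfer Lemma \ref{lem:real} to $H^p$ by the change of density familiar from \cite{Do,An}.

\begin{lemma}\label{lem:transfer}
Let $g\in Y$ and $\varphi\in L^\infty(\T)$. If $g\varphi$ and $g\ol\varphi$ both belong to $H^p$, then both belong to $Y$. In particular,
\begin{equation}\label{eq:shift}
g\in Y,\quad g(0)=0\qquad\Longrightarrow\qquad zg\in Y,\quad g/z\in Y.
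\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|g\|_p=1$. Put $d\mu=|g|^p\,dm$. The map $f\mapsto f/g$ is an isometry of $H^p$ onto a subspace $X$ of $L^p(\mu)$, and $Qu=P(gu)/g$ is a contractive projection on $X$ with $Q\one=\one$. The bounded real functions $\re\varphi$ and $\im\varphi$ lie in $X$, so $Q$ fixes them by Lemma \ref{lem:real}. Hence $P$ fixes $g\varphi$ and $g\ol\varphi$. For \eqref{eq:shift}, take $\varphi=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
(i) Suppose first that $Y$ consists of the constants. By Lemma \ref{lem:real}, $P$ acts on polynomials as the orthogonal projection onto the constants. By density, $Pf=f(0)$ for all $f\in H^p$.

Otherwise $Y$ contains a nonzero function $g$ with $g(0)=0$. By \eqref{eq:shift} we may divide by $z$ until this zero is simple, so we can assume that $g=z+z^2h$ with $h\in H^p$. Then $zh=g/z-\one$ lies in $Y$ and vanishes at the origin. Hence $z^2h\in Y$, and therefore $z\in Y$. By \eqref{eq:shift} again, $Y$ contains every monomial, so $P$ is the identity.

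(ii) If $\dim Y\ge2$, then $Y$ contains a nonzero $g$ with $g(0)=0$, and $z^ng\in Y$ for all $n\ge0$ by \eqref{eq:shift}. Write $g=\theta F$ with $\theta$ inner and $F$ outer. Lemma \ref{lem:transfer}, applied to $z^ng$ and $\varphi=\theta$, gives $z^nF\in Y$ for all $n\ge0$. By Beurling's theorem, which holds for all $0<p<\infty$ \cite[Section II.7]{Ga}, the polynomial multiples of an outer function in $H^p$ are dense in $H^p$. Thus $Y=H^p$.
\end{proof}

\section{Contractive projection sets for $H^p(\T^d)$, $0<p<1$}

We turn to Theorem \ref{thm:mult}. Our first test polynomial is a relative of the three-term polynomials in \cite[Section 2]{BOS}; for $p<1$ it requires no expansion. The second test is a first variation of the norm, a device used in both \cite{BOS} and \cite{FGL2}. Let $e_j$ denote the $j$-th unit multi-index.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The map $P_{\N_J}$ sets $z_j=0$ for $j\in J$. It is contractive because, for an analytic polynomial $f$, the function $|f|^p$ is subharmonic in each variable. Conversely, let $\Gamma$ be a contractive projection set.

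\emph{Step 1. If $\alpha\in\Gamma$ and $\alpha_j\ge1$, then $\alpha-e_j\in\Gamma$.} Consider the analytic polynomial
\[
f=z^\alpha(\ol z_j+2+z_j).
\]
Its modulus $2+2\re z_j$ is nonconstant, so $\|f\|_p<\|f\|_1=2$. If $\alpha-e_j\notin\Gamma$, then $P_\Gamma f=z^\alpha(2+cz_j)$ with $c\in\{0,1\}$. Subharmonicity then gives $\|P_\Gamma f\|_p\ge2$, a contradiction.

Let $J$ be the set of those $j$ for which $\alpha_j=0$ for all $\alpha\in\Gamma$. Then $\Gamma\subseteq\N_J$. By Step 1, $\Gamma$ contains $0$ and every $e_j$ with $j\notin J$.

\emph{Step 2. Every $\alpha\in\N_J$ belongs to $\Gamma$.} Suppose that $\alpha\in\N_J\setminus\Gamma$. The set $S=\{j:\alpha_j\ne0\}$ is finite, nonempty, and disjoint from $J$. Put
\[
g=1-\frac1{2|S|}\sum_{j\in S}z_j .
\]
Then $P_\Gamma(g+tz^\alpha)=g$, so the function $t\mapsto\|g+tz^\alpha\|_p^p$ on $\mathbb R$ has a minimum at $t=0$. Since $0<p/2<1$, the binomial series give absolutely convergent expansions
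\[
g^{p/2-1}=\sum_{\beta}a_\beta z^\beta,\qquad
g^{p/2}=1-\sum_{\beta\ne0}b_\beta z^\beta,
\]
where $\beta$ runs over the multi-indices supported in $S$, and all $a_\beta$ and $b_\beta$ are positive. As $|g|\ge1/2$, we may differentiate under the integral sign to obtain
\[
\frac{d}{dt}\Big|_{t=0}\|g+tz^\alpha\|_p^p
=p\re\int_{\T^d}z^\alpha g^{p/2-1}\,\ol{g^{p/2}}\,dm
=-p\sum_\beta a_\beta b_{\alpha+\beta}<0 .
\]
This contradiction proves that $\Gamma=\N_J$.
\end{proof}

\section{Conditional expectations for $0<p<1$}

Theorems \ref{thm:proj} and \ref{thm:mult} are now proved. It remains to treat the two supplementary results.

For Theorem \ref{thm:ext} we follow the Fourier-analytic scheme used for $p\ge1$ in \cite[Theorem 1.6]{FGL1}, which is akin to the Plotkin--Rudin equimeasurability theorem \cite{Ru}. For $p<1$ the first variation need not exist at a given element of the range, but it does exist at almost every translate of that element. A second difference then makes the resulting kernel integrable. We write $dA$ for area measure on $\C$.

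\begin{proof}[Proof of Theorem \ref{thm:ext}]
Put $h=f-Pf\in L^1(\mu)$ and $k(w)=|w|^p/w$, and fix $g\in\Ran P$. For each disc $B$, the integral $\int_B|w-a|^{p-1}\,dA(w)$ is bounded in $a\in\C$. Hence, for almost every $w\in\C$, we have $\mu\{g=w\}=0$ and $|w-g|^{p-1}h\in L^1(\mu)$. For such $w$, the inequality
\[
\big||a+b|^p-|a|^p\big|\le|a|^{p-1}|b|,\qquad a\ne0,
\]
allows us to differentiate $\|w-g+th\|_p^p$ at $t=0$ under the integral sign, in the real and in the imaginary direction. Since $P(w-g+th)=w-g$, the point $t=0$ is a minimum. Therefore
\begin{equation}\label{eq:conv}
\int k(w-g)\,h\,d\mu=0\qquad\text{for almost every }w\in\C .
\end{equation}

The same identity holds for $K(w)=k(w+1)-2k(w)+k(w-1)$. This function is locally integrable and is $O(|w|^{p-3})$ at infinity, so it lies in $L^1(\C)$. It is nonzero, since $|K(w)|\to\infty$ as $w\to0$. Choose $\xi\ne0$ such that $c=\int K(w)e^{i\re(\xi w)}\,dA(w)\ne0$. Multiply \eqref{eq:conv}, with $K$ in place of $k$, by $e^{i\re(\xi w)}$ and integrate in $w$. Fubini's theorem gives $c\int e^{i\re(\xi g)}h\,d\mu=0$. As $\xi$ does not depend on $g$, we conclude that
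\[
\int e^{i\re g}\,h\,d\mu=0\qquad\text{for all }g\in\Ran P .
\]

Thus, for any $g_1,\dots,g_n\in\Ran P$, the image of $h\,d\mu$ under $(g_1,\dots,g_n)$ has zero Fourier transform and so vanishes. The sets $\{(g_1,\dots,g_n)\in U\}$, with $U\subseteq\C^n$ Borel, form an algebra that generates $\mathbf\Sigma'$ up to null sets. Hence $\E(h|\mathbf\Sigma')=0$, that is, $Pf=\E(f|\mathbf\Sigma')$. The last assertion follows from Lemma \ref{lem:real}.
\end{proof}

In the proof of Theorem \ref{thm:norm}, the classical action of $E_\eta$ on Poisson kernels replaces the duality argument of \cite{FGL2}. The final computation is a local version of their pointwise formula for $E_\eta$.

\begin{proof}[Proof of Theorem \ref{thm:norm}]
If $q$ is a trigonometric polynomial, then $\eta^nq\in H^\infty$ for large $n$, and $E_\eta(\eta^nq)=\eta^nE_\eta q$. Since $|\eta|=1$, this gives $\|E_\eta q\|_p\le\|E_\eta\|_{H^p}\|q\|_p$. Approximation in $L^1$ now shows that the two norms agree.

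Because $\int\eta^n\,dm=0$ for $n\ne0$, the map $\eta:\T\to\T$ preserves $m$. Let $\Pi_a$ be the Poisson kernel at $a\in\D$. The real functions $\Pi_a$ and $\Pi_{\eta(a)}\circ\eta$ have the same integral, namely $\eta(a)^n$, against $\eta^n$ for each $n\ge0$. Hence
\[
E_\eta\Pi_a=\Pi_{\eta(a)}\circ\eta\ge\tfrac12\big(1-|\eta(a)|\big).
\]
As $|a|\to1$, the kernels $\Pi_a$ stay bounded in $L^1$ and tend to zero in measure, so $\|\Pi_a\|_p\to0$. If $\|E_\eta\|_{L^p}$ is finite, it follows that $|\eta(a)|\to1$ as $|a|\to1$, which means that $\eta$ is a finite Blaschke product.

Finally, let $\eta$ be a finite Blaschke product, so that $\eta'$ is continuous and has no zeros on $\T$. Let $f\in L^1(\T)$ be supported on an arc $I$ on which $\eta$ is injective. Define $F$ by $F\circ\eta=f/|\eta'|$ on $I$ and $F=0$ off $\eta(I)$. For every Borel set $U\subseteq\T$, a change of variables and the invariance of $m$ give
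\[
\int_{\eta^{-1}(U)}f\,dm=\int_UF\,dm=\int_{\eta^{-1}(U)}F\circ\eta\,dm .
\]
Thus $E_\eta f=F\circ\eta$, and
\[
\|E_\eta f\|_p^p=\int_\T|F|^p\,dm=\int_I|f|^p|\eta'|^{1-p}\,dm .
\]
Taking $f=\chi_I$, with $I$ shrinking to a point where $|\eta'|$ is largest, we get $\|E_\eta\|_{L^p}^p\ge\|\eta'\|_\infty^{1-p}$. For the reverse inequality, partition $\T$ into finitely many arcs on which $\eta$ is injective, split an arbitrary $f\in L^1(\T)$ accordingly, and use the subadditivity of $\|\cdot\|_p^p$.
\end{proof}

\end{document}
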